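\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Pol}{\mathbf{Pol}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\pf}{\noindent{\it Proof.}~}
\newcommand{\qed}{$~~\Box$\par\medskip}

\title{On scalars, floating components\\ and presheaf categories of polygraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which classes of polygraphs are presheaf categories. For any polygraph $P$, the polygraphs over $P$ form a presheaf category iff they form a cartesian closed category, iff the boundary of every generator of $P$ has a universal lift. For finite $P$ this is decidable. There is a largest class of polygraphs that is a presheaf category. For a class that contains the globes and is given by the allowed numbers of inputs and outputs, positivity on one side in each dimension is necessary and sufficient. The known failures of the presheaf property come from the Eckmann--Hilton argument for scalars. We show that this is not the only obstruction: there is a class of polygraphs with fourteen shapes of generators which has no scalars and is not a presheaf category. For polygraphs over a fixed polygraph the new obstruction first appears in dimension $4$.
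\end{abstract}

\tableofcontents

\section{Introduction}

A polygraph presents a free strict $\omega$-category by generators of all dimensions. When the generators have definite shapes, polygraphs are presheaves on a category of shapes and can be handled like simplicial sets. Zawadowski \cite{Z} worked this out for positive-to-one polygraphs, whose shapes are the positive opetopes. The presheaf property also holds for $2$-polygraphs (Schanuel, see \cite{CJ}) and for many-to-one polygraphs \cite{HMZ}. The most general positive result known to me is due to Henry \cite{He}. It covers the polygraphs in which no generator has an identity as its domain. On the other hand, Makkai and Zawadowski \cite{MZ} showed that the category of all $3$-polygraphs is not even cartesian closed, see also \cite{Ch}.

In this paper we find the exact boundary between these two behaviours. It does not lie where the known counterexample suggests.

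\subsection*{Scalars and floating cells}

A {\em scalar} is a cell of dimension $n\geq 2$ whose domain and codomain are the identity on one and the same $(n-2)$-cell. Scalars on the same cell commute, by the Eckmann--Hilton argument. So the two copies of a scalar $s$ in the square of $s$ cannot be told apart, and a generator attached to this square has no definite shape. This is the mechanism of \cite{MZ} and \cite{Ch}, and it underlies Batanin's study of slices of operads \cite{Ba}. One would expect that polygraphs without scalars form a presheaf category.

This is false. Write juxtaposition for composition over objects and a semicolon for composition over $1$-cells, both from left to right. Consider two objects $X,Y$ and the generators
\[ f,g:X\to Y,\qquad h:Y\to Y, \]
\[ w:f\to g,\qquad p:f\to fh,\qquad m:h\to h,\qquad e:h\to Y, \]
\begin{equation}\label{gens}
\alpha:f\to p;fm;fe,\qquad \gamma:gm\to gh,\qquad \beta:p;fe\to f
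\end{equation}
of dimensions $1$, $2$ and $3$, respectively. Picture a sheet divided by a line $w$ into two parts $f$ and $g$. The generator $\alpha$ grows a fin $h$ out of the part $f$, with a mark $m$ on it. The fin leans over the line $w$, and $\gamma$ rubs the mark off against the part $g$. Then $\beta$ withdraws the clean fin. The result is a $3$-cell $\kappa:w\to w$. It cannot be performed without $w$, so it gives no scalar. But it never touches $w$, and anything that happens on $w$ can slide under the fin. Hence $\kappa$ commutes with every endomorphism of $w$, in particular with a second copy of itself.

\subsection*{Categories and functors}

Let $\Pol$ be the category of polygraphs and $P^*$ the free $\omega$-category on $P$. We study the slices $\Pol/P$. If $\cX$ is a subpolygraph of the terminal polygraph $\cT$, then $\Pol/\cX$ is a full subcategory of $\Pol$. We call it, or $\cX$ itself, a {\em class of polygraphs}. The generators of $\cX$ are the shapes allowed in the class. All the examples mentioned above are classes.

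Let $\xi$ be a cell, or a parallel pair of cells, of $P^*$. We have a functor
\[ F_\xi:\Pol/P\longrightarrow Set \]
sending $Q$ to the set of cells, or parallel pairs, of $Q^*$ that lie over $\xi$. Borrowing the word from \cite{Z}, we say that $\xi$ {\em has a description} if $F_\xi$ is representable. We call $P$ {\em familial} if every cell of $P^*$ has a description.

\medskip\noindent{\bf Theorem A.} {\it For any polygraph $P$, the category $\Pol/P$ is a presheaf category iff it is cartesian closed, iff the boundary of every generator of $P$ has a description. For finite $P$ this is decidable. There is a largest class of polygraphs that is a presheaf category.}

\medskip
The {\em arity} of an $n$-generator is the pair of the numbers of $(n-1)$-generators in its domain and in its codomain, counted with multiplicity.

\medskip\noindent{\bf Theorem B.} {\it For $n\geq2$, let $A_n\subseteq\N^2$ contain $(1,1)$. The polygraphs whose $n$-generators have arities in $A_n$, for all $n\geq 2$, form a presheaf category iff no $A_n$ contains both a pair $(0,p)$ and a pair $(q,0)$.}

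\medskip\noindent{\bf Theorem C.} {\it If $P$ has dimension at most $3$ and no scalars, then $\Pol/P$ is a presheaf category. This fails for a finite polygraph of dimension $4$. There is a class of polygraphs of dimension at most $5$, with fourteen shapes, which is not a presheaf category although none of its members has a scalar.}

\medskip\noindent{\bf Theorem D.} {\it It is undecidable whether a finite $2$-polygraph $P$ is familial, and whether the $3$-polygraphs whose $2$-skeleton is labelled by $P$ form a presheaf category.}

\subsection*{The content}

Section \ref{lifts} gives three tests for the existence of a description. Sections \ref{cc} and \ref{largest} prove Theorem A. That representability of generators implies the presheaf property is well known, see \cite{M}, \cite{He}. The point here is the converse. Its proof is modelled on the way Carboni and Johnstone \cite{CJ} relate cartesian closedness of an Artin glueing to preservation of pullbacks.

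Section \ref{sym} attaches a symmetry group to a cell. This is a version for slices of Henry's criterion in terms of automorphisms of polyplexes \cite{He}, and I include a proof because its construction is needed later. In Section \ref{float} we show that a symmetry can move only the floating components of a cell. This gives a sufficient condition, in the language of Petri nets, that is weaker than positivity. Section \ref{arity} proves Theorem B. Its `if' part is Henry's theorem up to duality, so the theorem says that his result is optimal among classes of this kind. Sections \ref{central} and \ref{noscalars} prove Theorem C. The absence of scalars is shown by an interpretation in the style of Guiraud's termination orders \cite{Gd}. Section \ref{undec} proves Theorem D. The Appendix states the standard facts (F1)--(F6) on polygraphs that we use.

The dimension $4$ in Theorem C is optimal for slices. For classes one case is left open.

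\medskip\noindent{\bf Problem.} Is every class of polygraphs of dimension at most $4$ without scalars a presheaf category?

\section{Lifts and descriptions}\label{lifts}

We identify a cell with its identities, so an {\em $n$-cell} is a cell of dimension at most $n$. The $k$-th domain and codomain are $\bd^{(k)}$ and $\bc^{(k)}$. For an $n$-cell we write $\bd$ and $\bc$ for $\bd^{(n-1)}$ and $\bc^{(n-1)}$. The composite $u*_kv$ is defined when $\bc^{(k)}u=\bd^{(k)}v$. The support $\supp u$ and the content $[u]_n$ are recalled in the Appendix. The support of a pair is the union of the two supports.

Fix a polygraph $P$, and let $\xi$ be a cell or a parallel pair of $P^*$. A {\em lift} of $\xi$ is a pair $(Q,\zeta)$ with $Q$ in $\Pol/P$ and $\zeta\in F_\xi(Q)$. It is {\em supported} if $\supp\zeta=Q$. Thus a description of $\xi$ is an initial lift. By (F3), maps of polygraphs preserve the dimension of cells.

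\begin{lemma}\label{bound}
\begin{enumerate}
\item For an $n$-cell $v$, $n\geq1$, the support of $v$ is the union of $\supp\bd v$ and of the supports of the generators occurring in $[v]_n$.
\item There is a number $N(\xi)$ such that every supported lift of $\xi$ has at most $N(\xi)$ generators.
\end{enumerate}
\end{lemma}

\pf Ad 1. The union is contained in $\supp v$ by (F2). The other inclusion holds for generators and for $(n-1)$-cells. It passes to $v'*_kv''$ for $k<n-1$, since $\bd(v'*_kv'')=\bd v'*_k\bd v''$. It passes to $v'*_{n-1}v''$, since $\supp\bd v''=\supp\bc v'\subseteq\supp v'$.

Ad 2. Put $N(u)=1$ for an object. For a cell $u$ of dimension $n\geq1$, put
\[ N(u)=N(\bd u)+\sum_x a_x\,\big(1+N(\bd x)+N(\bc x)\big),\qquad\text{where }[u]_n=\sum_xa_x\,x. \]
This is a bound, by 1. and (F3). For a pair, add the two bounds. \qed

\begin{lemma}\label{tests}
\begin{enumerate}
\item $\xi$ has a description iff the category of its supported lifts has an initial object. In particular, the existence of a description does not change when $P$ is replaced by a subpolygraph containing $\supp\xi$.
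\item Suppose that $\xi$ has a description. If $(Q,\zeta)$ is a lift and $\sigma$ is an automorphism of $Q$ over $P$ with $\sigma\zeta=\zeta$, then $\sigma$ is the identity on $\supp\zeta$.
\item $\xi$ has a description iff $F_\xi$ preserves binary products.
\end{enumerate}
\end{lemma}

\pf Ad 1. By (F2), any map from a supported lift to $(Q,\zeta)$ factors uniquely through the supported lift $(\supp\zeta,\zeta)$. So an initial supported lift is initial among all lifts. Conversely, an initial lift is supported, since the inclusion of its support has a section.

Ad 2. Let $\varphi$ be the map from the description to $(Q,\zeta)$. Then $\sigma\varphi=\varphi$ by uniqueness, and the image of $\varphi$ is $\supp\zeta$.

Ad 3. Representable functors preserve products. For the converse, use Lemma \ref{bound} to choose a supported lift $(S,\bar\xi)$ with the largest number of generators. Let $(Q,\zeta)$ be any lift, and let $\theta\in F_\xi(S\times Q)$ have projections $\bar\xi$ and $\zeta$. The projection $\supp\theta\to S$ is onto by (F2). By maximality it is bijective, hence an isomorphism by (F1). Its inverse, followed by the second projection, is a map $S\to Q$ sending $\bar\xi$ to $\zeta$.

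Let $\varphi,\psi$ be two such maps. The maps $\langle\varphi,\psi\rangle$ and $\langle\varphi,\varphi\rangle$ from $S$ to $Q\times Q$ agree on $\bar\xi$, as $F_\xi$ preserves the product. Since $S=\supp\bar\xi$, they have the same image. So every generator in the image of $\langle\varphi,\psi\rangle$ has equal projections, i.e., $\varphi=\psi$. \qed

A parallel pair of cells has a description whenever its two members and their domains and codomains have descriptions. Indeed, its functor is then a finite limit of representable functors, and $\Pol/P$ is cocomplete.

\section{Cartesian closed slices}\label{cc}

Let $x$ be an $n$-generator of $P$, $n\geq1$, and let $\partial x=(\bd x,\bc x)$ be its {\em boundary}. Let $G_x(Q)$ be the set of generators of $Q$ over $x$, and put $B_x=F_{\partial x}$. For an object $x$ we let $B_x$ be the constant functor with value a point, which is represented by the empty polygraph. By (F1), the functors $G_x$ preserve colimits and jointly reflect isomorphisms.

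For $\zeta\in B_x(Q)$, let $Q[\zeta]$ be $Q$ with one new generator over $x$ whose boundary is $\zeta$. A map $Q[\zeta]\to R$ over $P$ consists of a map $\varphi:Q\to R$ and a generator $y\in G_x(R)$ with $\partial y=\varphi\zeta$.

\begin{lemma}\label{product}
For $A,C$ in $\Pol/P$, the elements of $G_x(A\times C)$ correspond bijectively to the triples
\[ (\theta,y,z)\in B_x(A\times C)\times G_x(A)\times G_x(C) \]
such that the projections of $\theta$ are $\partial y$ and $\partial z$.
\end{lemma}

\pf The generators over $x$ with boundary $\theta$ correspond to the maps $(A\times C)[\theta]\to A\times C$ that extend the identity. These are the pairs of extensions of the two projections. \qed

\begin{proposition}\label{ccprod}
If $\Pol/P$ is cartesian closed, then every $B_x$ preserves binary products.
\end{proposition}

\pf The set $B_x(Q)$ depends only on the $(n-1)$-skeleton of $Q$. Taking this skeleton is a coreflection. Hence $B_x(A\times C)$ does not change when $n$-generators are added to $A$ or $C$.

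Fix $\zeta\in B_x(A)$. The pushout of $A\to A[\zeta]$ along $A\to P$ is $P[\partial x]$. This pushout is preserved by $(-)\times C$ and then by $G_x$. By Lemma \ref{product},
\[ G_x(A[\zeta]\times C)=G_x(A\times C)\sqcup E,\qquad G_x(P[\partial x]\times C)=G_x(P\times C)\sqcup E', \]
where $E$ and $E'$ consist of the generators whose first projection is the new generator. So the map $E\to E'$ is a bijection. By the same lemma, $E$ is the set of pairs $(\theta,z)$ with $z\in G_x(C)$ and with $\theta\in B_x(A\times C)$ having projections $\zeta$ and $\partial z$. Moreover $E'=G_x(C)$, and the map sends $(\theta,z)$ to $z$.

Thus for every $z\in G_x(C)$ there is exactly one $\theta$ with projections $\zeta$ and $\partial z$. Given any $\zeta'\in B_x(C)$, apply this to $C[\zeta']$ and its new generator. \qed

\begin{theorem}\label{main}
For a polygraph $P$ the following are equivalent.
\begin{enumerate}
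\item $\Pol/P$ is equivalent to a category of presheaves.
\item $\Pol/P$ is a topos.
\item $\Pol/P$ is cartesian closed.
\item The boundary of every generator of $P$ has a description.
\end{enumerate}
\end{theorem}

\pf Clearly 1. implies 2. and 2. implies 3. Proposition \ref{ccprod} and Lemma \ref{tests}.3 show that 3. implies 4.

Assume 4. If $(S,\zeta)$ is the description of $\partial x$, then $S_x=S[\zeta]$ represents $G_x$. So the cocomplete category $\Pol/P$ has a set of objects whose hom-functors preserve colimits and jointly reflect isomorphisms. Such a category is equivalent to the category of presheaves on the full subcategory spanned by these objects \cite[Theorem 5.26]{K}. \qed

The proof gives the exponent category. Its objects are the generators of $P$, and the morphisms $x\to y$ are the generators of $S_y$ over $x$. For positive-to-one polygraphs this is the category of positive opetopes of \cite{Z}. The other property proved for them in \cite{Z}, preservation of connected limits, corresponds to being familial.

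\begin{corollary}
$P$ is familial iff the functor $(-)^*:\Pol/P\to\omega Cat$ preserves pullbacks, iff it preserves connected limits. In that case $\Pol/P$ is a presheaf category.
\end{corollary}

\pf The set of $n$-cells of $Q^*$ is the disjoint union of the sets $F_u(Q)$, for $u$ an $n$-cell of $P^*$. Coproducts of representable functors preserve connected limits. Conversely, if pullbacks over $P$ are preserved, then each $F_u$ preserves products, and Lemma \ref{tests}.3 applies. The last assertion follows from the remark after Lemma \ref{tests}. \qed

\section{The largest presheaf class}\label{largest}

Let $\cX_{max}$ be the set of those generators $x$ of $\cT$ such that the boundary of every generator in $\supp x$ has a description. It is a subpolygraph of $\cT$. From Theorem \ref{main} and Lemma \ref{tests}.1 we get

\begin{theorem}\label{max}
A class $\Pol/\cX$ is a presheaf category iff $\cX\subseteq\cX_{max}$. $~~\Box$
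\end{theorem}

In particular, the join of any family of presheaf classes is a presheaf class. The condition in the theorem is effective, and this completes the proof of Theorem A.

\begin{proposition}\label{decide}
It is decidable whether a given cell or parallel pair $\xi$ of a finite polygraph $P$ has a description. Hence it is decidable whether $\Pol/P$ is a presheaf category, and whether a given generator of $\cT$ lies in $\cX_{max}$.
\end{proposition}

\pf For a cell $v$, let $\|v\|$ be the largest sum of coefficients of one of the contents $[\bd^{(k)}v]_k$ and $[\bc^{(k)}v]_k$, $k\geq0$. This number is preserved by maps of polygraphs. Let $M$ bound $\|x\|$ for the generators $x$ of $P$. In any polygraph over $P$,
\[ v=v'*_kv''\qquad\text{implies}\qquad \|v'\|,\|v''\|\leq(1+M)\|v\|. \]
Indeed, above dimension $k$ contents add up, and below dimension $k$ the three cells have the same domains and codomains. In dimension $k$ the only new cell is $\bc^{(k)}v'$. It is the codomain of the $(k+1)$-cell $\bd^{(k+1)}v'$, and the last formula of (F3) gives the estimate.

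By (F5), a cell $v$ of dimension $n\geq1$ is a composite of at most $(2n-1)\|v\|$ factors, each a generator or a cell of lower dimension. By the estimate and induction on $n$, the cell $v$ is given by an expression in generators whose length has a bound computable from $n$, $M$ and $\|v\|$.

So the lifts of a given cell to a given finite polygraph over $P$ can be listed, using (F6) to test expressions for being well formed and for equality. Adding one generator at a time, we can list the polygraphs over $P$ with at most $N(\xi)$ generators, and hence all supported lifts of $\xi$. By Lemma \ref{tests}.1 it remains to check whether one of them has exactly one map to each of them. \qed

\section{The symmetries of a cell}\label{sym}

In this section and the next one we use the $n$-terms and the moves of (F4). For an $n$-term $t$ over $P$, let $F_t(Q)$ be the set of $n$-terms over $Q$ that are mapped to $t$.

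\begin{proposition}\label{group}
Let $n\geq1$, and suppose that all $(n-1)$-cells of $P^*$ have descriptions. Let $t$ be an $n$-term with value $u$.
\begin{enumerate}
\item $F_t$ is represented by a polygraph $S_t$. It is the support of the value $\bar u$ of the universal term.
\item There is a group $\Gamma_t$ of automorphisms of $S_t$ over $P$, fixing $\bar u$, such that $F_u\cong\Hom(S_t,-)/\Gamma_t$.
\item $u$ has a description iff $\Gamma_t$ is trivial. In that case $F_t\to F_u$ is an isomorphism.
\end{enumerate}
\end{proposition}

\pf We use induction on $n$. Statement 3. in dimension $n-1$ shows that for $(n-1)$-cells $a,b$ with $\bc^{(k)}a=z=\bd^{(k)}b$ composition induces an isomorphism
\begin{equation}\label{cond}
F_a\times_{F_z}F_b\cong F_{a*_kb}.
\end{equation}
For $k\geq n-1$, and so for $n=1$, this is trivial.

Ad 1. If $t$ is an $(n-1)$-cell, $F_t$ is representable by assumption. If $t$ is an $n$-generator $x$, then $F_t=G_x$ is representable, because $\partial x$ has a description. If $t=t'*_kt''$, then $F_t=F_{t'}\times_{F_z}F_{t''}$, where $z$ is the common $k$-cell. This functor is represented by the pushout
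\[ S_t=S_{t'}\sqcup_{S_z}S_{t''}, \]
where $S_z$ is the description of $z$. The universal term is a term over $\supp\bar u$, so the inclusion $\supp\bar u\subseteq S_t$ has a section.

Ad 2. We check that a move from $t$ to $t'$ can be applied, at the same place and in exactly one way, to every lift of $t$, and that this gives an isomorphism $F_t\cong F_{t'}$.

For associativity this is clear. For the unit moves, a lift of the unit factor is a $k$-cell, so it is the $k$-th domain or codomain of the other factor. For the move that composes two $(n-1)$-cells, this is (\ref{cond}). For the interchange move
\[ (t_1*_kt_2)*_j(t_3*_kt_4)\;\sim\;(t_1*_jt_3)*_k(t_2*_jt_4),\qquad j<k<n, \]
a lift of the left side clearly gives a lift of the right side. In a lift of the right side, with factors $s_1,\ldots,s_4$, we have
\[ \bc^{(k)}s_1*_j\bc^{(k)}s_3=\bd^{(k)}s_2*_j\bd^{(k)}s_4. \]
These two decompositions lie over the same decomposition in $P^*$. By (\ref{cond}) they coincide, so the left side is well formed too.

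Conversely, every move over $Q$ lies over a move over $P$. By (F4), $F_u$ is therefore the quotient of $F_t$ by the group of automorphisms induced by the chains of moves from $t$ to itself. By the Yoneda lemma this is a group $\Gamma_t$ of automorphisms of $S_t$. Moves do not change the value of a term, so $\Gamma_t$ fixes $\bar u$.

Ad 3. If $u$ has a description, then $\Gamma_t$ is trivial by Lemma \ref{tests}.2. The rest follows from 2. \qed

The following is the Eckmann--Hilton obstruction.

\begin{lemma}\label{EH}
If $s$ is a scalar of dimension $n$ and $u=s*_{n-1}s$, then neither $u$ nor the pair $(u,u)$ has a description.
\end{lemma}

\pf Let $Q$ consist of the $(n-1)$-skeleton of $P$ and two copies of each $n$-generator of $P$. Let $s_1,s_2$ be the two copies of $s$. The automorphism of $Q$ that exchanges the copies fixes $s_1*_{n-1}s_2=s_2*_{n-1}s_1$, and it is not the identity on the support of this cell. Apply Lemma \ref{tests}.2. \qed

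\section{Floating components}\label{float}

Until Corollary \ref{pair} we keep the hypothesis and the notation of Proposition \ref{group}. Contents without a subscript are taken in dimension $n-1$, and $x$ ranges over the $n$-generators of $S_t$.

\begin{lemma}\label{net}
\begin{enumerate}
\item The $n$-generators of $S_t$ correspond bijectively to the occurrences of $n$-generators in $t$. Each has coefficient $1$ in $[\bar u]_n$.
\item Every $(n-1)$-generator of $S_t$ has coefficient $1$ in each of the sums
\[ [\bd\bar u]+\sum_x[\bc x],\qquad [\bc\bar u]+\sum_x[\bd x]. \]
\item If an $(n-1)$-generator occurs in $[\bc x]$ and in $[\bd x']$, then $x$ stands to the left of $x'$ in $t$.
\end{enumerate}
\end{lemma}

\pf By (F1), the generators of a colimit are computed in sets. The description of a $k$-cell has no generators above dimension $k$. This gives 1., by induction on $t$. Applying 1. in dimension $n-1$, we see that each $(n-1)$-generator of the description of an $(n-1)$-cell occurs exactly once in the universal cell. For $n=1$ this is trivial.

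We prove 2. and 3. by induction on $t$. If $t$ is an $(n-1)$-cell, they follow from what was just said. If $t$ is a generator, the $(n-1)$-generators of $S_t$ are the disjoint union of those of the descriptions of its domain and its codomain, and again they follow. If $t=t'*_kt''$ with $k<n-1$, the $(n-1)$-generators of $S_t$ are the disjoint union of those of $S_{t'}$ and $S_{t''}$, and the sums add up.

Let $k=n-1$, and let $\bar u',\bar u''$ be the universal cells for $t',t''$. By 2., the coefficients of $[\bc\bar u']$ and $[\bd\bar u'']$ are at most $1$. So the $(n-1)$-generators of $S_z$ are mapped bijectively onto those occurring in $[\bc\bar u']$, and onto those occurring in $[\bd\bar u'']$. The pushout identifies these two sets. Each sum for $t$ is the sum for $t'$ plus the sum for $t''$ minus the image of $[\bc\bar u']$. This gives 2. An identified generator does not occur in $[\bd x]$ for $x$ in $t'$, nor in $[\bc x]$ for $x$ in $t''$. This gives 3. \qed

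The {\em net} of $t$ is the following directed graph. Its vertices are the $n$-generators of $S_t$ and one more vertex $\infty$. Its edges are the $(n-1)$-generators of $S_t$. An edge starts at the vertex $x$ if it occurs in $[\bc x]$, and at $\infty$ if it occurs in $[\bd\bar u]$. It ends at $x$ if it occurs in $[\bd x]$, and at $\infty$ if it occurs in $[\bc\bar u]$. A connected component of the net that does not contain $\infty$ is called {\em floating}.

\begin{proposition}\label{anchor}
Let $\sigma\in\Gamma_t$. Then $\sigma$ is the identity on $\supp\bd\bar u\cup\supp\bc\bar u$, and it fixes every vertex of the component of $\infty$. If it fixes all vertices, it is the identity. In particular, if the net has no floating component, then $u$ has a description.
\end{proposition}

\pf The map $\sigma$ acts on the net and fixes $\infty$. It fixes $\bd\bar u$ and $\bc\bar u$, which lie over cells having descriptions. By Lemma \ref{tests}.2 it is the identity on their supports, and so on the edges at $\infty$. In the same way, if $\sigma$ fixes a vertex $x$, it is the identity on $\supp x$, and so on the edges at $x$. If it fixes an edge, it fixes both ends. Hence it fixes the whole component of $\infty$. If it fixes all vertices, it is the identity by Lemma \ref{bound}.1. \qed

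\begin{corollary}\label{pair}
A parallel pair of $n$-cells has a description iff both cells have descriptions.
\end{corollary}

\pf The `if' part was noted after Lemma \ref{tests}. Let $t,t'$ be terms for the two cells, and suppose that $\sigma\in\Gamma_t$ is not the identity. Glue $S_t$ and $S_{t'}$ along the descriptions of the common domain and codomain. This gives a lift of the pair, and it identifies no $n$-generators. By Proposition \ref{anchor}, $\sigma$ extends to this lift by the identity on $S_{t'}$, and it moves an $n$-generator. Apply Lemma \ref{tests}.2. \qed

A {\em closed run} of dimension $n$ in $P$ is a non-empty sequence $x_1,\ldots,x_r$ of $n$-generators such that the sums
\[ M_i=\sum_{j\leq i}\big([\bc x_j]-[\bd x_j]\big),\qquad 0\leq i\leq r, \]
satisfy $M_{i-1}\geq[\bd x_i]$ for all $i\geq1$, and $M_r=0$. In other words, it is a firing sequence from the empty marking to itself in the Petri net whose places are the $(n-1)$-generators and whose transitions are the $n$-generators. In a closed run, $\bd x_1$ and $\bc x_r$ have content $0$. So there are no closed runs of dimension $1$.

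\begin{lemma}\label{runs}
Suppose that the net of an $n$-term has a floating component $K$. Then $P$ has a closed run of dimension $n$. If $n=2$, then $P^*$ has a scalar of dimension $2$.
\end{lemma}

\pf List the vertices of $K$ in the order in which they occur in the term. By Lemma \ref{net} they form a closed run in $S_t$, and its image is a closed run in $P$.

Let $n=2$. Draw the term as a plane string diagram, c.f. \cite{JS}, with regions labelled by objects of $P$. Its nodes and strings are the vertices other than $\infty$ and the edges of the net. Erase everything except $K$. As $K$ is a connected plane graph, each of its faces has a single boundary walk. Two consecutive corners on this walk lie along the same side of a string, so they carry the same object. Thus the faces of $K$ are labelled consistently. Reading the resulting diagram level by level gives a $2$-cell of $P^*$ which contains a generator and whose domain and codomain are identities. \qed

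\begin{theorem}\label{familial}
\begin{enumerate}
\item If $P$ is familial, then $P^*$ has no scalars.
\item All $2$-cells of $P^*$ have descriptions iff $P^*$ has no scalars of dimension $2$.
\item If $P^*$ has no scalars of dimension $2$ and $P$ has no closed runs of dimension $n\geq3$, then $P$ is familial.
\end{enumerate}
\end{theorem}

\pf Statement 1. and one half of 2. are Lemma \ref{EH}. Objects have descriptions. The rest follows by induction on dimension from Proposition \ref{anchor} and Lemma \ref{runs}. \qed

By 2. and Theorem \ref{main}, if $P$ has dimension at most $3$ and no scalars, then $\Pol/P$ is a presheaf category. This is the first assertion of Theorem C. We shall also need

\begin{lemma}\label{first}
A scalar of dimension $n$ contains an $n$-generator of arity $(0,p)$ and an $n$-generator of arity $(q,0)$, for some $p,q\geq0$.
\end{lemma}

\pf Write the scalar as in (F5). The content of the domain of the first whiskered generator is at least the content of the domain of the generator itself. The codomain of the last one is treated in the same way. \qed

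\section{Classes given by arities}\label{arity}

Let $A=(A_n)_{n\geq2}$ be subsets of $\N^2$ containing $(1,1)$. Let $\cX_A$ be the largest subpolygraph of $\cT$ whose $n$-generators have arities in $A_n$, for all $n\geq2$. Maps of polygraphs preserve arities, so $\Pol/\cX_A$ is the class considered in Theorem B. The positive-to-one, many-to-one and non-unital polygraphs, as well as all polygraphs, are of this form.

\begin{theorem}\label{arities}
The following are equivalent.
\begin{enumerate}
\item $\Pol/\cX_A$ is a presheaf category.
\item $\cX_A$ is familial.
\item No $A_n$ contains both a pair $(0,p)$ and a pair $(q,0)$.
\end{enumerate}
\end{theorem}

\pf Under 3. there are no closed runs and, by Lemma \ref{first}, no scalars. So 3. implies 2. by Theorem \ref{familial}. We know that 2. implies 1.

Suppose that $(0,p),(q,0)\in A_n$. We construct a polygraph $Q$ in the class. It has an object $g_0$ and generators $g_i:g_{i-1}\to g_{i-1}$, for $1\leq i\leq n+1$. It also has $n$-generators
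\[ \eta_j:g_{n-2}\to g_{n-1}^{\,p},\qquad\varepsilon_j:g_{n-1}^{\,q}\to g_{n-2},\qquad j=1,2. \]
Powers are taken with respect to $*_{n-2}$, the zeroth power being $g_{n-2}$. Put $s_j=\eta_j$ if $p=0$, put $s_j=\varepsilon_j$ if $q=0<p$, and put $s_j=\eta_j^{\,q}*_{n-1}\varepsilon_j^{\,p}$ otherwise. These are scalars on $g_{n-2}$, so the $(n+1)$-cell
\[ v=g_{n+1}*_{n-2}s_1*_{n-2}s_2 \]
is fixed by the automorphism that exchanges the indices $j$. Finally, add a generator $v\to v$ of dimension $n+2$. Its arity is $(1,1)$. By Lemma \ref{tests}.2, the boundary of its image in $\cX_A$ has no description. So 1. fails, by Theorem \ref{main}. \qed

In contrast to Theorem \ref{max}, we have

\begin{corollary}
There are at least $2^{\aleph_0}$ maximal familial classes. All of them are contained in $\cX_{max}$.
\end{corollary}

\pf For each $n\geq2$, let $A_n$ be either $\{(p,q):p\geq1\}$ or $\{(p,q):q\geq1\}$. Each choice gives a familial class. A class containing two different ones has a scalar, by the above construction with $p=q=1$, so it is not familial. The union of a chain of familial classes is familial, by Lemma \ref{tests}.1. Now apply Zorn's lemma. \qed

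\section{A central cell}\label{central}

In this section juxtaposition means $*_0$ and a semicolon means $*_1$. Suppose that in some $\omega$-category we are given cells $X,Y,f,g,h,w,p,m,e,\alpha,\beta,\gamma$ with the domains and codomains listed in and above (\ref{gens}). By interchange, for any cell $\theta$ with $\bd^{(1)}\theta=f$ and $\bc^{(1)}\theta=g$,
\begin{equation}\label{slide}
fm;fe;\theta=\theta h;gm;ge,\qquad fe;\theta=\theta h;ge.
\end{equation}
Indeed, both sides of the first equation are $\theta*_0(m;e)$, and both sides of the second are $\theta*_0e$. Taking $\theta=w$, we see that the three $3$-cells
\[
\begin{array}{rcl}
\alpha;w&:&w\longrightarrow p;wh;gm;ge,\\[2pt]
p;wh;\gamma;ge&:&p;wh;gm;ge\longrightarrow p;wh;ge,\\[2pt]
\beta;w&:&p;wh;ge\longrightarrow w
\end{array}
\]
can be composed with $*_2$. Let $\kappa:w\to w$ be their composite.

\begin{lemma}\label{centre}
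For every $3$-cell $\theta:w\to w$ we have $\theta*_2\kappa=\kappa*_2\theta$.
\end{lemma}

\pf Using (\ref{slide}), put
\[ \theta_1=p;fm;fe;\theta=p;\theta h;gm;ge,\qquad\theta_2=p;\theta h;ge=p;fe;\theta. \]
The interchange law for $*_1$ and $*_2$ gives
\[
\begin{array}{rcccl}
\theta*_2(\alpha;w)&=&\alpha;\theta&=&(\alpha;w)*_2\theta_1,\\[2pt]
\theta_1*_2(p;wh;\gamma;ge)&=&p;\theta h;\gamma;ge&=&(p;wh;\gamma;ge)*_2\theta_2,\\[2pt]
\theta_2*_2(\beta;w)&=&\beta;\theta&=&(\beta;w)*_2\theta.
\end{array}
\]
Together these three equations prove the lemma. \qed

Let $W$ be the $4$-polygraph whose generators are the twelve cells listed above and one $4$-generator
\[ z:\kappa*_2\kappa\to\kappa*_2\kappa. \]

\begin{proposition}\label{W}
$\Pol/W$ is not cartesian closed.
\end{proposition}

\pf Let $Q$ consist of the $2$-skeleton of $W$ and two copies of each of $\alpha,\beta,\gamma$. It has two copies $\kappa_1,\kappa_2$ of $\kappa$, both endomorphisms of $w$. By Lemma \ref{centre} they commute. So the automorphism that exchanges the copies fixes $v=\kappa_1*_2\kappa_2$, and it is not the identity on $\supp v$. The pair $(v,v)$ is a lift of $\partial z$. By Lemma \ref{tests}.2, $\partial z$ has no description, and Theorem \ref{main} applies. \qed

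\section{A class without scalars}\label{noscalars}

In a class, two generators cannot have the same boundary. In particular, $f$ and $g$ cannot be different $1$-generators. We therefore move the example one dimension up and distinguish $f$ from $g$ by their shapes.

Let $\cX$ be the following polygraph. It has one object $\bullet$, one $1$-generator $i$, and four $2$-generators
\[ f:i^2\to i,\qquad g_1:i^2\to i^3,\qquad g_2:i^3\to i,\qquad h:i\to i. \]
Put $X=i^2$, $Y=i$ and $g=g_1*_1g_2$. These are cells of the hom $\omega$-category $\cX^*(\bullet,\bullet)$. The remaining generators are $w,p,m,e$ in dimension $3$, then $\alpha,\beta,\gamma$ in dimension $4$, and $z$ in dimension $5$. Their boundaries are given by the formulas for $W$, read in this hom $\omega$-category. There are fourteen generators in all.

No two generators of $\cX$ have the same boundary. By (F2) and induction on dimension, the map $\cX\to\cT$ is therefore injective, i.e., $\cX$ is a class. We also have an $\omega$-functor
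\[ \Phi:W^*\longrightarrow\cX^*(\bullet,\bullet) \]
which sends each generator to the cell of the same name.

\begin{proposition}\label{none}
Neither $\cX^*$ nor $W^*$ has a scalar.
\end{proposition}

\pf The functor $\Phi$ sends generators of dimension at least $2$ to generators, so it sends scalars to scalars. It is enough to treat $\cX$.

The only generator of $\cX$ whose domain is an identity is $\alpha$. By Lemma \ref{first}, a scalar $s$ must have dimension $4$ and contain $\alpha$. Its domain has dimension at most $2$, and the supports of $\alpha,\beta,\gamma$ do not contain $w$. By Lemma \ref{bound}.1, $s$ lies in $\cX_0^*$, where $\cX_0$ is $\cX$ without $w$ and $z$.

We define a strict $4$-category $\mathcal M$ with one object.
\begin{enumerate}
\item The $1$-cells are the natural numbers, composed by addition.
\item A $2$-cell $r\to r'$ is a function $\varphi:\{0,1\}^r\to\{0,1\}^{r'}$. The operation $*_0$ is the cartesian product of functions, and $*_1$ is their composition.
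\item Every $3$-cell is an endomorphism. A $3$-cell $\varphi\to\varphi$ is a function $c:\{0,1\}^r\to\N$, called its {\em cost}. Identities have cost $0$. The composites of $(\varphi,c)$ and $(\varphi',c')$ with respect to $*_0$, $*_1$ and $*_2$ have the costs
\[ (a,b)\mapsto c(a)+c'(b),\qquad a\mapsto c(a)+c'(\varphi a),\qquad a\mapsto c(a)+c'(a). \]
\item There is a $4$-cell $(\varphi,c)\to(\varphi,c')$, and then only one, iff $c\leq c'$ at every point.
\end{enumerate}
The axioms follow directly from these formulas. Call a $4$-cell {\em increasing} if $c<c'$ at every point. The formulas also show that a composite is increasing as soon as one of its factors is.

Now we define an $\omega$-functor $\cX_0^*\to\mathcal M$. Send $i$ to $1$. Send $f$ to the constant function with value $1$, send $g_1$ and $g_2$ to the constant functions all of whose coordinates are $0$, and send $h$ to the identity. Then each of $p$, $m$ and $e$ has its domain and codomain sent to the same function. Give $p$ and $e$ the cost $0$, and give $m$ the cost $a\mapsto a$. Then $fm$ has constant cost $1$ and $gm$ has cost $0$. So the domains and codomains of $\beta$ and $\gamma$ have cost $0$, whereas $\alpha$ goes from cost $0$ to constant cost $1$. This defines the functor.

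The image of $\alpha$ is increasing, and hence so is the image of $s$. This contradicts $\bd s=\bc s$. \qed

\begin{theorem}
\begin{enumerate}
\item The finite $4$-polygraph $W$ has no scalars, and $\Pol/W$ is not cartesian closed.
\item No polygraph in the class $\Pol/\cX$ has a scalar, and this class is not cartesian closed.
\end{enumerate}
\end{theorem}

\pf Ad 1. This is Propositions \ref{W} and \ref{none}.

Ad 2. Maps of polygraphs send scalars to scalars, so the first assertion follows from Proposition \ref{none}. For the second, repeat the proof of Proposition \ref{W}. Take for $Q$ the $3$-skeleton of $\cX$ with two copies of each of $\alpha,\beta,\gamma$, and apply Lemma \ref{centre} in $Q^*(\bullet,\bullet)$. \qed

This completes the proof of Theorem C.

\section{An undecidable case}\label{undec}

For a $2$-polygraph $P$, let $P^+$ be obtained by adding one $3$-generator for each parallel pair of $2$-cells. An object of $\Pol/P^+$ is a $3$-polygraph together with a map from its $2$-skeleton to $P$.

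\begin{theorem}
For a $2$-polygraph $P$ the following are equivalent.
\begin{enumerate}
\item $\Pol/P^+$ is a presheaf category.
\item $P$ is familial.
\item $P^*$ has no scalars.
\end{enumerate}
For finite $P$ these conditions are undecidable.
\end{theorem}

\pf Conditions 2. and 3. are equivalent by Theorem \ref{familial}.2. By Theorem \ref{main}, 2. implies 1., and by the same theorem and Lemma \ref{EH}, 1. implies 3.

Given a finite string rewriting system whose rules have non-empty sides, and two words $u$ and $v$, it is undecidable whether $u$ rewrites to $v$ \cite{P}. Let $P$ have one object $\bullet$. Its $1$-generators are the letters and two new letters $\langle$ and $\rangle$. Its $2$-generators are the rules and
\[ \mathit{open}:\bullet\to\langle u\rangle,\qquad\mathit{close}:\langle v\rangle\to\bullet. \]
If $u$ rewrites to $v$, we obtain a scalar.

Conversely, by (F5) a scalar is given by a non-empty sequence of rewriting steps from the empty word to itself. Its last step is $\mathit{close}$. Consider the first $\mathit{close}$ step. Until then brackets are only created, in matching pairs. The deleted factor $\langle v\rangle$ contains no other brackets. So its two brackets were created together, as $\langle u\rangle$, and no pair has since been inserted between them. A rule involves no brackets, so it acts either inside this pair or outside it. Hence $u$ rewrites to $v$. \qed

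\section{Appendix: standard facts on polygraphs}

A polygraph $P$ has a set of $n$-generators for each $n\geq0$. For $n\geq1$, each $n$-generator has as its boundary a parallel pair of $(n-1)$-cells of the $\omega$-category freely generated by the generators of lower dimension. A map of polygraphs sends $n$-generators to $n$-generators and preserves boundaries. The terminal polygraph $\cT$ has one object and exactly one $n$-generator for each parallel pair of $(n-1)$-cells. The following facts can be found in \cite{M}; see also \cite{ABG}, \cite{Gt} for (F4), and \cite{F} for (F6).

\begin{description}
\item[(F1)] $\Pol$ is complete and cocomplete. The functors sending a polygraph to its sets of $n$-generators preserve colimits and jointly reflect isomorphisms.

\item[(F2)] Every cell $u$ has a {\em support}, a finite subpolygraph, and
\[ \supp x=\{x\}\cup\supp\bd x\cup\supp\bc x,\qquad\supp(u*_kv)=\supp u\cup\supp v \]
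for generators $x$ and composable cells $u,v$. A map of polygraphs sends the support of a cell onto the support of its image. For a subpolygraph $Q\subseteq P$, the functor $Q^*\to P^*$ is injective, and its image consists of the cells with support in $Q$.

\item[(F3)] Every $n$-cell $u$ has a {\em content} $[u]_n$ in the free commutative monoid on the $n$-generators. A generator is its own content. The content is additive with respect to $*_k$ for $k<n$, it commutes with maps of polygraphs, and it is $0$ iff $u$ has dimension less than $n$. If $[u]_n=\sum a_x\,x$ and $n\geq1$, then
\[ [\bc u]_{n-1}-[\bd u]_{n-1}=\sum a_x\big([\bc x]_{n-1}-[\bd x]_{n-1}\big). \]

\item[(F4)] Let $n\geq1$. The {\em $n$-terms} are built from the $n$-generators and the $(n-1)$-cells by formal compositions $t*_kt'$, $k<n$, allowed when $\bc^{(k)}t=\bd^{(k)}t'$. Domains and codomains of terms are computed recursively, as $(n-1)$-cells. Every $n$-cell is the value of a term. Two terms have the same value iff they are connected by a chain of {\em moves}. A move replaces a subterm by another, in either direction, according to one of the following laws, provided that both sides are well formed:
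\begin{enumerate}
\item associativity of $*_k$;
\item $(\bd^{(k)}t)*_kt\sim t$ and $t*_k(\bc^{(k)}t)\sim t$;
\item a formal composite of two $(n-1)$-cells is equivalent to their actual composite;
\item interchange of $*_j$ and $*_k$, for $j<k<n$.
\end{enumerate}

\item[(F5)] Every cell of dimension $n\geq1$ is a $*_{n-1}$-composite of {\em whiskered generators}
\[ l_{n-1}*_{n-2}\big(\cdots(l_1*_0x*_0r_1)\cdots\big)*_{n-2}r_{n-1}, \]
where $x$ is an $n$-generator and $l_k,r_k$ are $k$-cells.

\item[(F6)] There is an algorithm which, given a finite polygraph and two expressions in its generators, decides whether they are well formed and whether they have the same value.
\end{description}

\end{document}
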